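\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\MM{\mathcal{M}}
\def\EE{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\dd{\mathrm{d}}
\def\vol{\mathrm{vol}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\RE}{Re}

\title[Quantum field theory on noncommutative curved spacetimes]{Quantum field theory on noncommutative curved spacetimes: arbitrary twists and finite deformation parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

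\begin{document}

\begin{abstract}
Schenkel proved that a scalar quantum field theory on a twist deformed globally hyperbolic spacetime has an algebra of observables isomorphic to the undeformed one, provided that the deformation is compactly supported and the deformation parameter $\lambda$ is formal. We first remove the support condition and all conditions on the twist. Our main result is a version of the theorem for real values of $\lambda$. It applies to abelian twists which preserve a space-time splitting and for which time $\star$-commutes with the metric, under boundedness and positivity assumptions. No Killing vector field is needed, and the wave operator is nonlocal already in its second order part. We solve the Cauchy problem, construct the Green's operators and obtain an isomorphism of Weyl $C^\ast$-algebras. For twists with bounded generators, the formal Green's operators are the Taylor series of the exact ones. The positivity assumption holds for small $\lambda$, and it holds for every $\lambda$ after an explicit correction of order $\lambda$ to the metric and the volume form. Counterexamples show that neither the condition on time nor positivity can be omitted.
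\end{abstract}

\maketitle

\section*{Introduction and outline}

In the noncommutative gravity theory of Wess and collaborators \cite{ADMW}, a Drinfel'd twist replaces every product of tensor fields by a $\star$-product. A field propagating on such a background is then $\star$-multiplied by the metric. If the deformation parameter $\lambda$ is formal, the wave operator is a series of differential operators. If $\lambda$ is a number, the wave operator is nonlocal. Since nonlocality is what one expects of a quantum spacetime, it is important to know which results of the formal theory remain true in the second case.

The formal theory was developed in \cite{OS,S1} and forms Part II of Schenkel's thesis \cite{S}. Its central result is the following \cite[Theorems 6.1 and 6.5, Corollaries 7.5 and 7.6]{S}. Assume that the twist is real, that the integral is graded cyclic, and that the deformation has compact support. Then the deformed wave operator has unique Green's operators, and the deformed algebra of field polynomials is isomorphic to the undeformed one over $\mathbb{C}[[\lambda]]$. The support condition excludes the cosmological and black hole models of \cite{S}. Its removal, and that of cyclicity, are left open there. Finite values of $\lambda$ are studied in \cite{S2} and \cite[Chapter 8]{S} for special models, in which a Fourier transformation diagonalizes the deformation.

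Other work at finite $\lambda$ keeps the principal part of the wave operator undeformed. Moyal nonlinearities and Moyal potentials on flat space were treated in \cite{DJ,BV}. Lechner and Verch \cite{LV} constructed Green's operators for small perturbations by compactly supported smooth kernels, which may be nonlocal in time. Fewster \cite{F} extended this to curved spacetimes. For a wave operator, his perturbations are confined to a compact set and lose less than one derivative. Symmetric hyperbolic systems with nonlocal potentials are studied in \cite{FMS}. The deformations of observable algebras in \cite{DLM} require Killing flows. None of these results applies to a $\star$-multiplied metric, which is a nonlocal perturbation of order two. For such a perturbation the Born series loses a derivative at each step.

We improve Schenkel's theorem in two directions. In Section \ref{sec:formal} we prove it for every twist, without support conditions (Theorem \ref{theo:formal}). This step is short and adapts known methods. Sections \ref{sec:formalism} and \ref{sec:properties} contain the main result: the theorem holds at finite $\lambda$, on the level of $C^\ast$-algebras, for a class of abelian twists and metrics without any symmetry (Corollary \ref{cor:green}, Theorem \ref{theo:main} and Corollary \ref{cor:compact}). The formal theory is recovered as an asymptotic expansion (Theorem \ref{theo:taylor}). In Section \ref{sec:applications} we verify the hypotheses. They can be met for every $\lambda$, for instance, on each spatially compact globally hyperbolic spacetime with a torus action that preserves a Cauchy temporal function and a timelike vector field (Corollary \ref{cor:toric}). We also show that the exact Green's operators are in general not the sums of the formal ones, and we give the counterexamples. Section \ref{sec:basics} collects the results we take from the literature, and Section \ref{sec:open} states what is not covered.

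\section{Basics}\label{sec:basics}

\subsection{Green's operators and quantization}
Spacetimes are connected, oriented and time-oriented, with signature $(-,+,\dots,+)$. A normally hyperbolic operator on a globally hyperbolic spacetime is a bijection of the smooth functions with past compact support, and also of those with future compact support. The inverses $\Delta_+$ and $\Delta_-$ satisfy
\begin{equation}\label{eqn:causal}
\supp(\Delta_\pm f)\subseteq J_\pm(\supp f)~,
\end{equation}
see \cite[Section 3]{B}. The usual description of the solution space is a consequence of the following standard fact.

\begin{lem}\label{lem:exact}
Let $\cS=\cS_++\cS_-$ be a sum of two submodules and put $\cS_0=\cS_+\cap\cS_-$. Let $P:\cS\to\cS$ be a linear map which restricts to bijections of $\cS_\pm$, with inverses $\Delta_\pm$. Then, with $\Delta=\Delta_+-\Delta_-$, the sequence
\begin{equation}\label{eqn:exact}
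0\longrightarrow \cS_0\stackrel{P}{\longrightarrow}\cS_0\stackrel{\Delta}{\longrightarrow}\cS\stackrel{P}{\longrightarrow}\cS\longrightarrow 0
\end{equation}
is exact.
\end{lem}
\begin{proof}
It is a complex and it is exact at both ends by hypothesis. If $\Delta f=0$, then $\Delta_+f=\Delta_-f$ lies in $\cS_0$ and is mapped to $f$ by $P$. If $Pu=0$ and $u=u_++u_-$ with $u_\pm\in\cS_\pm$, then $f=Pu_+=-Pu_-$ lies in $\cS_0$ and $\Delta f=u$.
\end{proof}

A symplectic isomorphism of $\bbR[[\lambda]]$-modules induces a $\ast$-isomorphism of the algebras of field polynomials \cite[Proposition 7.1]{S}. A symplectic isomorphism of real vector spaces induces a $\ast$-isomorphism of the Weyl $C^\ast$-algebras \cite[Chapter 4]{BGP}. It therefore suffices to construct symplectic isomorphisms.

\subsection{Warped convolutions}
Let $U_a=e^{ia\cdot\hat p}$ be a strongly continuous unitary representation of $\bbR^d$. A vector $u$ is {\it band-limited} if its spectral support is compact. For such $u$, and a norm-smooth function $F$ on $\bbR^d$ with values in the bounded operators, we put
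\begin{equation}\label{eqn:op}
\Op(F)u:=\int (\chi F)^\vee(b)\,U_bu~db~,\qquad (\chi F)^\vee(b):=(2\pi)^{-d}\int e^{-ip\cdot b}\chi(p)F(p)\,dp~.
\end{equation}
Here $\chi\in C_0^\infty(\bbR^d)$ equals one near the spectral support of $u$. The result does not depend on $\chi$. It is the spectral integral $\int F(p)\,dE(p)\,u$ of \cite{BLS}. In particular $\Op(Tw)=Tw(\hat p)$ for a fixed operator $T$ and a scalar function $w$.

\begin{rem}\label{rem:reduce}
Suppose that $F(p)$ depends only on the orthogonal projection of $p$ to a subspace $W$. Taking for $\chi$ a product, we see that \eqref{eqn:op} holds with $\bbR^d$ replaced by $W$. If $\Op(F)$ is bounded, this reduced formula extends by continuity to all vectors which are band-limited for $U|_W$.
\end{rem}

Fix a real antisymmetric $d\times d$-matrix $\Theta$ and $\lambda\geq0$, and write $\theta=\lambda\Theta/2$. A bounded operator $T$ is {\it smooth} if $a\mapsto\alpha_a(T)=U_aTU_{-a}$ is norm-smooth. Its warped convolutions are
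\begin{equation}
L(T):=\Op\bigl(p\mapsto\alpha_{-\theta p}(T)\bigr)~,\qquad R(T):=\Op\bigl(p\mapsto\alpha_{\theta p}(T)\bigr)~.
\end{equation}

\begin{theo}[{\cite[Chapter 4]{R}, \cite[Section 2]{BLS}}]\label{theo:warp}
Let $T$ and $T'$ be smooth.
\begin{itemize}
\item[(1)] $L(T)$ is bounded, with $\Vert L(T)\Vert\leq c_0\max_{|\beta|\leq r_0}\Vert\partial_a^\beta\alpha_a(T)|_{a=0}\Vert$. The constants $c_0,r_0$ depend only on $\Theta$ and on an upper bound for $\lambda$.
\item[(2)] $L(T)^\ast=L(T^\ast)$.
\item[(3)] If $T'$ commutes with all $\alpha_a(T)$, then $R(T')$ commutes with $L(T)$.
\end{itemize}
Statements (1) and (2) also hold for $R$.
\end{theo}
The uniformity in $\lambda$ follows from the case $\lambda=1$ by replacing $U_a$ with $U_{\sqrt\lambda\,a}$.

\section{Formal deformations by arbitrary twists}\label{sec:formal}

In this section $\lambda$ is formal. Let $(\MM,g)$ be globally hyperbolic, let $\mu$ be a volume form and put $(u,v)_\MM=\int uv\,\mu$. Consider any Drinfel'd twist $1\otimes1+O(\lambda)$ built from vector fields on $\MM$, a metric $g_\star=g+O(\lambda)$ and a volume form $\vol_\star=\vol_g+O(\lambda)$. The action of a real scalar field in \cite{S} is
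\begin{equation}\label{eqn:action}
S_\star[\Phi]=-\frac12\int_\MM\Bigl(\langle\langle\dd\Phi,g_\star^{-1}\rangle_\star,\dd\Phi\rangle_\star+m^2\,\Phi\star\Phi\Bigr)\star\vol_\star~.
\end{equation}
It is real under the assumptions of \cite{S}. In general we use its real part and define $P_\star$ by $\delta\RE S_\star=(\delta\Phi,P_\star\Phi)_\MM$. Then $P_\star=\sum\lambda^nP_{(n)}$ is a series of real, formally selfadjoint differential operators, and $P_{(0)}$ is $\square_g-m^2$ multiplied by a positive function. Under the assumptions of \cite{S} and for $\mu=\vol_g$, it is the operator $\widetilde P_\star$ of \cite[Chapter 7]{S}. All functions in the next theorem are real.

\begin{theo}\label{theo:formal}
Let $P_\star=\sum\lambda^nP_{(n)}$ be any series of real, formally selfadjoint differential operators such that $P_{(0)}$ is normally hyperbolic for a metric conformal to $g$.
\begin{itemize}
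\item[(1)] $P_\star$ has unique Green's operators $\Delta_{\star\pm}$ satisfying \eqref{eqn:causal} in each order.
\item[(2)] The sequence \eqref{eqn:exact} is exact for $P_\star$, with $\cS_0=C_0^\infty(\MM)[[\lambda]]$ and $\cS=C^\infty_{\mathrm{sc}}(\MM)[[\lambda]]$.
\item[(3)] The module $V_\star=\cS_0/P_\star\cS_0$ with $\omega_\star([f],[f'])=(f,\Delta_\star f')_\MM$ is symplectic. It is isomorphic to the extension $(V[[\lambda]],\omega)$ of the symplectic vector space of $P_{(0)}$. Hence the deformed and undeformed algebras of field polynomials are $\ast$-isomorphic.
\end{itemize}
\end{theo}
\begin{proof}
Put $N=P_\star-P_{(0)}$, and let $\Delta_\pm$ be the inverses of $P_{(0)}$. Since $N=O(\lambda)$ does not enlarge supports,
\begin{equation}\label{eqn:neumann}
\Delta_{\star\pm}=\sum_{j\geq0}(-\Delta_\pm N)^j\Delta_\pm
\end{equation}
is the inverse of $P_\star$ on series whose coefficients have past, respectively future, compact support. It satisfies \eqref{eqn:causal} in each order. Any Green's operator takes values in these series, which gives uniqueness. For (2), apply Lemma \ref{lem:exact} to the modules $\cS_\pm$ of series each of whose coefficients is supported in $J_\pm$ of some compact set.

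Integration by parts gives $(\Delta_{\star+}f,f')_\MM=(\Delta_{\star+}f,P_\star\Delta_{\star-}f')_\MM=(f,\Delta_{\star-}f')_\MM$, because in each order the supports overlap compactly. Thus
\begin{equation}\label{eqn:omegaret}
\omega_\star([f],[f'])=(f,\Delta_{\star+}f')_\MM-(\Delta_{\star+}f,f')_\MM~.
\end{equation}
This form is antisymmetric, and it is nondegenerate on $V_\star$ by (2).

For the isomorphism we adapt the deformation argument of \cite{FNW}; compare also \cite{DD}. Let $t:\MM\to\bbR$ be a surjective Cauchy temporal function. Let $\eta(t)$ be smooth, zero for $t\leq2$ and one for $t\geq3$. By the proof of Lemma \ref{lem:exact}, the class $[f]$ is also represented by $P_\star(\eta\Delta_\star f)$, which is supported in $\{t>1\}$. So $V_\star$ is the quotient of $C_0^\infty(\{t>1\})[[\lambda]]$ by the radical of the form \eqref{eqn:omegaret}. By \eqref{eqn:neumann}, this form depends only on the restriction of $N$ to $\{t>1\}$. Two deformations of $P_{(0)}$ which agree there thus have isomorphic symplectic modules. Reversing time, the same holds for deformations which agree on $\{t<0\}$.

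Now let $\chi(t)$ be smooth, zero for $t\leq0$ and one for $t\geq1$. The operator $P_{(0)}+\chi N\chi$ satisfies the hypotheses of the theorem. It agrees with $P_\star$ on $\{t>1\}$ and with $P_{(0)}$ on $\{t<0\}$. This proves (3).
\end{proof}

\begin{rem}
By \eqref{eqn:neumann}, $(\Delta_{\star+}f)(x)$ depends only on $P_\star$ near the compact set $J_+(\supp f)\cap J_-(x)$, and similarly for $\Delta_{\star-}$. Hence the infrared regularized Green's operators of \cite[Section 6.4]{S} converge to $\Delta_{\star\pm}$ whenever the regularized wave operators eventually agree with $P_\star$ on each compact set.
\end{rem}

\section{Convergent deformations: Formalism}\label{sec:formalism}

\subsection{Notation}
From now on $\lambda\geq0$ is a real number. Let $\MM=I\times\Sigma$, where $I$ is an open interval and $(\Sigma,h)$ is a complete Riemannian manifold of bounded geometry, for example a compact manifold or Euclidean space. Let $\bbR^d$ act smoothly on $\MM$ by
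\begin{equation}\label{eqn:groupaction}
a\cdot(t,x)=\bigl(t+c\cdot a,\ \psi_a(x)\bigr)~,
\end{equation}
where the $\psi_a$ are isometries of $h$ and $c\in\bbR^d$. If $c\neq0$ we take $I=\bbR$. The metric $h$ is auxiliary. The action need not preserve the spacetime metric. Its generators $X_\alpha$ define the twist
\[
\mathcal F=\exp\Bigl(-\frac{i\lambda}2\Theta^{\alpha\beta}X_\alpha\otimes X_\beta\Bigr)~.
\]
We put
\[
\mu=dt\wedge\vol_h~,\qquad W=c^\perp\subseteq\bbR^d~,\qquad Z=(\Theta c)^\alpha X_\alpha~.
\]
The subgroup $W$ preserves each time slice. Vector fields act on tensors by the Lie derivative, and $t\star f-f\star t=-i\lambda Zf$.

We regard tensor fields on $\MM$ as collections of time dependent tensor fields on $\Sigma$. Indices are raised, and norms are taken, with $dt^2+h$. The pull-backs $U_a$ commute with $\partial_t$ and with the Levi-Civita connection $\nabla$ of $h$. We write $(\cdot,\cdot)$ for the scalar product of $L^2(\Sigma)$, and
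\[
\Lambda=1+\nabla^\ast\nabla~,\qquad \Vert u\Vert_k=\Vert\Lambda^{k/2}u\Vert_{L^2}~.
\]
By bounded geometry, $\Vert u\Vert_k$ is equivalent to $\sum_{j\leq k}\Vert\nabla^ju\Vert_{L^2}$, see \cite{Sh}. The corresponding Sobolev spaces of tensor fields are $H^k$, and $H^\infty=\bigcap_kH^k$. An operator has {\it order $r$} if it is bounded from $H^{k+r}$ to $H^k$ for all $k\geq0$. By the Ricci identity, $[\Lambda,\nabla]$ and $[\Lambda,\nabla^\ast]$ have order one.

If $c=0$, an {\it invariant slab} is a set $I'\times\Sigma$ with $I'\subset I$ a compact interval. If $c\neq0$, the only invariant slab is $\MM$.

\begin{defi}\label{defi:admissible}
A smooth tensor field $f$ on $\MM$ is {\it admissible} if $Zf=0$ and if all derivatives $\partial_t^j\nabla^kX_{\alpha_1}\cdots X_{\alpha_l}f$ are bounded on each invariant slab.
\end{defi}
For $c=0$ the condition $Zf=0$ is empty. If moreover $\Sigma$ is compact, every smooth tensor field is admissible.

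\subsection{$\star$-multiplication operators}
An admissible $f$ acts on complex tensor fields by a tensor product followed by contractions. We regard it as an endomorphism of the direct sum of the bundles involved. Since $\alpha_a(f)=U_af$, it is a smooth operator: on $L^2(\Sigma)$ at each time if $c=0$, and on $L^2(\MM)$ if $c\neq0$. The operators $L(f)$ and $R(f)$ are the convergent versions of $u\mapsto f\star u$ and $u\mapsto u\star f$ in the sense of Rieffel \cite{R}. For real $f$ they are complex conjugates of each other, where $\overline Tu:=\overline{T\bar u}$.

\begin{defi}
A family of operators $T(t)$, $t\in I$, between tensor fields on $\Sigma$ is {\it regular} if
\begin{itemize}
\item[(R1)] for each $k\geq0$ it is a norm-smooth family of bounded operators on $H^k$,
\item[(R2)] $[\Lambda,T(t)]$ has order one, locally uniformly in $t$,
\item[(R3)] $T(t)$ commutes with multiplication by all bounded measurable $W$-invariant functions on $\Sigma$.
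\end{itemize}
\end{defi}
Sums, products and complex conjugates of regular families are regular. By the {\it bounds} of a regular family we mean the norms in (R1) and (R2) over compact time intervals.

\begin{lem}\label{lem:regular}
Let $f$ be admissible. Then $L(f)$ and $R(f)$ act at each time separately, through regular families. Each of their bounds is controlled by finitely many of the suprema in Definition \ref{defi:admissible}, locally uniformly in $\lambda$. Statements (2) and (3) of Theorem \ref{theo:warp} hold at each time.
\end{lem}
\begin{proof}
We treat $L(f)$. Since $Zf=0$, the symbol $F(p)=U_{-\theta p}f$ depends only on the projection of $p$ to $W$. For $u\in L^2(\Sigma)$ band-limited for $U|_W$, put
\begin{equation}\label{eqn:slice}
L(f)(t)\,u=\int_W(\chi F)^\vee(b)\big|_{t}\;U_bu~db~,
\end{equation}
with the Fourier transform taken on $W$. The tensor field $(\chi F)^\vee(b)$ and all its derivatives $\partial_t^j\nabla^k$ decrease rapidly in $b$, uniformly on invariant slabs. Hence \eqref{eqn:slice} is smooth in $t$, and it lies in $H^\infty$ if $u$ does.

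If $c=0$, then \eqref{eqn:slice} is the definition of $L(f)$ at time $t$, and it is bounded by Theorem \ref{theo:warp}. If $c\neq0$, Remark \ref{rem:reduce} gives $\bigl(L(f)(\eta u)\bigr)(t)=\eta(t)L(f)(t)u$ for $\eta\in C_0^\infty(\bbR)$. Letting $|\eta|^2$ tend to a point mass, we find $\Vert L(f)(t)\Vert\leq\Vert L(f)\Vert$. So $L(f)$ is the direct integral of the operators $L(f)(t)$.

Differentiation of \eqref{eqn:slice} gives
\[
\partial_t\bigl(L(f)(t)\bigr)=L(\partial_tf)(t)~,\qquad \nabla L(f)=L(\nabla f)+L(f)\nabla~,
\]
and therefore $[\Lambda,L(f)]=L(\nabla^\ast\nabla f)-2L(\nabla^if)\nabla_i$. The derivatives of $f$ are admissible. The band-limited elements of $H^\infty$ are dense in each $H^k$, since $U|_W$ commutes with $\Lambda$. Iterating the identities above now gives (R1) and (R2), with the stated bounds. Property (R3) is immediate from \eqref{eqn:slice}. Finally, an identity or inequality between direct integrals holds at almost every time, and thus at every time by (R1).
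\end{proof}

Let $\Pi_\nu$ be the spectral projection of $\Lambda$ for $[1,\nu]$, and let $\Pi_\infty=1$.

\begin{lem}\label{lem:inverse}
Let $T$ be regular and selfadjoint, with $T(t)\geq\kappa>0$ locally uniformly in $t$. Then $T^{-1}$ is regular. Moreover, the operators $(\Pi_\nu T\Pi_\nu)^{-1}\Pi_\nu$ are bounded on each $H^k$, uniformly in $\nu\leq\infty$ and locally uniformly in $t$. All bounds depend only on $\kappa$ and the bounds of $T$.
\end{lem}
\begin{proof}
Let $\Pi=\Pi_\nu$ with $\nu<\infty$, let $w=\Pi w$ and $k\geq1$. By (R2), $[\Lambda^k,T]$ has order $2k-1$. Hence
\[
\kappa\Vert w\Vert_{2k}\leq\Vert\Pi T\Lambda^kw\Vert_0\leq\Vert\Pi Tw\Vert_{2k}+c_1\Vert w\Vert_{2k-1}
\leq\Vert\Pi Tw\Vert_{2k}+\frac\kappa2\Vert w\Vert_{2k}+c_2\Vert w\Vert_0~,
\]
with constants independent of $\nu$. Together with $\kappa\Vert w\Vert_0\leq\Vert\Pi Tw\Vert_0$, this gives the uniform bound on $H^{2k}$. Odd indices follow by interpolation.

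For $y\in H^k$ the vectors $(\Pi_\nu T\Pi_\nu)^{-1}\Pi_\nu y$ are bounded in $H^k$, and every weak limit point $w$ as $\nu\to\infty$ solves $Tw=y$. So $T$ is invertible on $H^k$, with the same bound. This gives (R1) for $T^{-1}$. Property (R2) follows from $[\Lambda,T^{-1}]=-T^{-1}[\Lambda,T]T^{-1}$, and (R3) is clear.
\end{proof}

\subsection{Deformed wave operator}
Let $g$ be a real symmetric tensor field and $\rho$ a real function. They play the roles of $g_\star$ and of $\vol_\star=\rho\mu$. As in \cite{S}, they may depend on $\lambda$. Write
\[
g=-n\,dt\otimes dt+dt\otimes s+s\otimes dt+\gamma~,
\]
where $n$, $s$ and $\gamma$ are time dependent tensor fields on $\Sigma$.

\begin{defi}\label{defi:lorentz}
The pair $(g,\rho)$ is {\it $\star$-Lorentzian at $\lambda$} if $g$ and $\rho$ are admissible and if $L(n)$, $L(\gamma)$ and $L(\rho)$ are bounded below by a positive constant on each compact time interval.
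\end{defi}
For $\lambda=0$ this says that $\partial_t$ is timelike, the slices are spacelike and $\rho$ is positive, uniformly in space. Causal curves then have bounded $h$-speed on compact time intervals. So the slices are Cauchy surfaces and $g$ is globally hyperbolic. For $\lambda>0$, examples are provided by Proposition \ref{propo:positive}.

Let $(g,\rho)$ be $\star$-Lorentzian at $\lambda$. With $\mathsf N=L(n)$, $\mathsf S=L(s)$ and $\mathsf H=L(\gamma)$, the $\star$-contraction of $g$ with a vector field is the selfadjoint operator $G=L(g)$. Multiplying out shows that
\[
G=\begin{pmatrix}-\mathsf N&\mathsf S^\ast\\ \mathsf S&\mathsf H\end{pmatrix}
\qquad\text{has the inverse}\qquad
G^{-1}=\begin{pmatrix}-\mathsf a&\mathsf N^{-1}\mathsf S^\ast\mathsf c\\ \mathsf H^{-1}\mathsf S\,\mathsf a&\mathsf c\end{pmatrix}~,
\]
where $\mathsf a=(\mathsf N+\mathsf S^\ast\mathsf H^{-1}\mathsf S)^{-1}$ and $\mathsf c=(\mathsf H+\mathsf S\mathsf N^{-1}\mathsf S^\ast)^{-1}$. All entries are regular by Lemmas \ref{lem:regular} and \ref{lem:inverse}. The operator $G^{-1}$ is the $\star$-contraction with the $\star$-inverse metric.

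Consider again \eqref{eqn:action}. The $\star$-operations are associative and $\mu$ is invariant. For an abelian twist, the outermost $\star$ may be dropped under the integral. The action therefore reads
\begin{equation}\label{eqn:action2}
S_\star[\Phi]=-\frac12\int_I\Bigl(\bigl(\dd\Phi,R(\rho)G^{-1}\dd\Phi\bigr)+m^2\bigl(\Phi,R(\rho)\Phi\bigr)\Bigr)\,dt~,\qquad \dd\Phi=(\dot\Phi,\nabla\Phi)~.
\end{equation}
This is an identity of formal power series, and its right hand side defines the action at finite $\lambda$.

The important point is that the metric acts from the left and the volume form from the right. By Theorem \ref{theo:warp} (3), the positive operator $R(\rho)=\overline{L(\rho)}$ commutes with all entries of $G$. So $R(\rho)G^{-1}$ is selfadjoint, and $R(\rho)\mathsf a$ and $R(\rho)\mathsf c$ are positive and invertible. For real $\Phi$, only the real parts $\RE T=\frac12(T+\overline T)$ enter \eqref{eqn:action2}. We write
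\begin{equation}
Q:=\RE\bigl(R(\rho)G^{-1}\bigr)=\begin{pmatrix}-A&B^\ast\\B&C\end{pmatrix}~,\qquad D:=\RE R(\rho)~.
\end{equation}
The families $A,B,B^\ast,C,D$ are real and regular. The operators $A,C,D$ are selfadjoint and bounded below by a positive constant on each compact time interval.

Let $\EE$ be the Fr\'echet space of real scalar functions in $C^\infty(I,H^\infty)$. Varying \eqref{eqn:action2} gives the deformed wave operator $P_\lambda:\EE\to\EE$,
\begin{equation}\label{eqn:wave}
P_\lambda u=-\partial_t\pi_u-\nabla^\ast j_u-m^2Du~,\qquad \pi_u=A\dot u-B^\ast\nabla u~,\quad j_u=B\dot u+C\nabla u~.
\end{equation}
For the Moyal--Weyl twist this is the operator of \cite[Section 8.1]{S},
\[
P_\lambda u=\tfrac12\,\partial_\mu\bigl(g^{\mu\nu}\star\partial_\nu u\star\rho+\rho\star\partial_\nu u\star g^{\nu\mu}\bigr)-\tfrac{m^2}2\bigl(u\star\rho+\rho\star u\bigr)~,
\]
where $g^{\mu\nu}$ is the $\star$-inverse matrix of $g_{\mu\nu}$.

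\subsection{Green's operators and the solution space}
We use the Galerkin method for second order evolution equations, cf.~\cite{LM}. Property (R2) takes over the role that locality plays in the usual higher order estimates.

\begin{theo}\label{theo:cauchy}
Let $(g,\rho)$ be $\star$-Lorentzian at $\lambda$ and let $t_0\in I$. For all $f\in\EE$ and all real $u_0,\pi_0\in H^\infty$ there is a unique $u\in\EE$ with
\[
P_\lambda u=f~,\qquad u(t_0)=u_0~,\qquad\pi_u(t_0)=\pi_0~.
\]
It depends continuously on $(f,u_0,\pi_0)$. The continuity estimates depend only on $m$, the bounds of $A,B,B^\ast,C,D$ and the lower bounds of $A$ and $C$.
\end{theo}
\begin{proof}
By Lemma \ref{lem:inverse}, prescribing $\pi_0$ is equivalent to prescribing $\dot u(t_0)=u_1:=A^{-1}(\pi_0+B^\ast\nabla u_0)\in H^\infty$. Put
\[
\Gamma=\nabla^\ast B-B^\ast\nabla~,\qquad K=\nabla^\ast C\nabla+1~,\qquad T_1=\dot B^\ast\nabla+1-m^2D~.
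\]
The equation $P_\lambda u=f$ reads
\begin{equation}\label{eqn:evolution}
A\ddot u+\Gamma\dot u+Ku=-f-\dot A\dot u+T_1u~.
\end{equation}
The operator $\Gamma$ is antisymmetric, and $\Gamma$ and $T_1$ have order one. By (R2), the commutators of $\Lambda^k$ with $A$, $\Gamma$ and $K$ have orders $2k-1$, $2k$ and $2k+1$, respectively.

{\it A priori estimate.} Fix a compact interval $I'\ni t_0$, an integer $k\geq1$ and $\Pi=\Pi_\nu$ with $\nu\leq\infty$. Let $u\in C^2(I',H^\infty)$ satisfy $\Pi u=u$ and $\Pi(P_\lambda u-f)=0$. The constants implied by $\lesssim$ will not depend on $\nu$, $u$ or $f$. Solving the projected equation for $\ddot u$ with Lemma \ref{lem:inverse} gives
\begin{equation}\label{eqn:ddot}
\Vert\ddot u\Vert_{2k-1}\lesssim\Vert f\Vert_{2k}+\Vert\dot u\Vert_{2k}+\Vert u\Vert_{2k+1}~.
\end{equation}
The function $w=\Lambda^ku$ satisfies $\Pi w=w$ and $\Pi(A\ddot w+\Gamma\dot w+Kw)=\Pi r$, where
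\[
r=\Lambda^k(-f-\dot A\dot u+T_1u)-[\Lambda^k,A]\ddot u-[\Lambda^k,\Gamma]\dot u-[\Lambda^k,K]u~.
\]
By the orders listed above, $\Vert r\Vert_0$ is also bounded by a multiple of the right hand side of \eqref{eqn:ddot}. The energy $e_k=(\dot w,A\dot w)+(w,Kw)$ is equivalent to $\Vert\dot u\Vert_{2k}^2+\Vert u\Vert_{2k+1}^2$, by positivity of $A$ and $C$. Since $(\dot w,\Gamma\dot w)=0$,
\[
\dot e_k=2(\dot w,r)+(\dot w,\dot A\dot w)+(\nabla w,\dot C\nabla w)~,\qquad\text{so}\qquad|\dot e_k|\lesssim e_k+\Vert f\Vert_{2k}^2~.
\]
Gronwall's inequality and \eqref{eqn:ddot} yield
\begin{equation}\label{eqn:apriori}
\sup_{I'}\bigl(\Vert u\Vert_{2k+1}+\Vert\dot u\Vert_{2k}+\Vert\ddot u\Vert_{2k-1}\bigr)\lesssim\Vert u(t_0)\Vert_{2k+1}+\Vert\dot u(t_0)\Vert_{2k}+\sup_{I'}\Vert f\Vert_{2k}~.
\end{equation}
For $\nu=\infty$ this proves uniqueness.

{\it Existence.} For $\nu<\infty$, the projected equation is a linear ordinary differential equation in the Hilbert space $\Pi_\nu L^2\subset H^\infty$. Its coefficients are smooth families of bounded operators, and the leading one is invertible. Let $u_\nu$ be its solution with data $(\Pi_\nu u_0,\Pi_\nu u_1)$. By \eqref{eqn:apriori}, the $u_\nu$ are bounded in $C^2(I',H^k)$ for every $k$. Hence
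\[
\Vert P_\lambda u_\nu-f\Vert_k=\Vert(1-\Pi_\nu)(P_\lambda u_\nu-f)\Vert_k\leq\nu^{-1}\Vert P_\lambda u_\nu-f\Vert_{k+2}\longrightarrow0
\]
uniformly on $I'$. Apply \eqref{eqn:apriori} with $\Pi=1$ to the differences $u_\nu-u_{\nu'}$. It shows that $u_\nu$ converges in $C^2(I',H^\infty)$, and the limit solves the Cauchy problem. Solving \eqref{eqn:evolution} for $\ddot u$ and differentiating gives all higher time derivatives, with estimates. By uniqueness, the solutions on different intervals $I'$ fit together.
\end{proof}

Let $\EE_+$ and $\EE_-$ consist of the elements of $\EE$ which vanish at sufficiently early and sufficiently late times, respectively, and put $\EE_0=\EE_+\cap\EE_-$.

\begin{cor}\label{cor:green}
$P_\lambda$ is a bijection of $\EE_+$ and of $\EE_-$. Its inverses $\Delta_{\lambda\pm}$ are the unique retarded and advanced Green's operators with values in $\EE_\pm$. If $f$ vanishes before, respectively after, some time, so does $\Delta_{\lambda\pm}f$. The sequence \eqref{eqn:exact} is exact for $P_\lambda$, with $\cS_0=\EE_0$ and $\cS=\EE$.
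\end{cor}
\begin{proof}
Apply Theorem \ref{theo:cauchy} with zero data at a time before, respectively after, the support of $f$. Then use Lemma \ref{lem:exact}.
\end{proof}

\section{Convergent deformations: Properties}\label{sec:properties}

\subsection{Symplectic isomorphism to commutative field theory}
Put $\Delta_\lambda=\Delta_{\lambda+}-\Delta_{\lambda-}$ and
\[
V_\lambda=\EE_0/P_\lambda\EE_0~,\qquad\omega_\lambda([f],[f'])=(f,\Delta_\lambda f')_\MM~.
\]
The undeformed theory is the case $\lambda=0$ for a pair $(g_0,\rho_0)$ with $\rho_0\mu=\vol_{g_0}$. Then $P_0=\rho_0(\square_{g_0}-m^2)$, and $f\mapsto f/\rho_0$ identifies $(V_0,\omega_0)$ with the usual symplectic space of the Klein--Gordon field for the test functions $\EE_0$.

\begin{theo}\label{theo:main}
Let $(g,\rho)$ be $\star$-Lorentzian at $\lambda$, let $(g_0,\rho_0)$ be $\star$-Lorentzian at $0$, and let $t_0\in I$. Then $(V_\lambda,\omega_\lambda)$ is a symplectic vector space. Matching the Cauchy data $(u,\pi_u)$ of the solutions $\Delta_\lambda f$ and $\Delta_0f_0$ at $t_0$ defines a symplectic isomorphism $V_\lambda\to V_0$, $[f]\mapsto[f_0]$. Consequently, the Weyl $C^\ast$-algebras of the deformed and the undeformed theory are $\ast$-isomorphic.
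\end{theo}
\begin{proof}
For $u,u'\in\EE$ put $\sigma_t(u,u')=(u,\pi_{u'})-(\pi_u,u')$, evaluated at time $t$. The expression $(\dot u,\pi_{u'})-(\nabla u,j_{u'})=-(\dd u,Q\,\dd u')$ is symmetric in $u$ and $u'$. So \eqref{eqn:wave} gives
\[
\frac{d}{dt}\,\sigma_t(u,u')=(P_\lambda u,u')-(u,P_\lambda u')~.
\]
In particular, $\sigma_t$ is independent of $t$ on solutions. Let $P_\lambda u'=0$ and $f\in\EE_0$, and integrate the identity for $u=\Delta_{\lambda+}f$. This function vanishes at early times and equals $\Delta_\lambda f$ at late times. We obtain
\begin{equation}\label{eqn:pairing}
(f,u')_\MM=\sigma_{t_0}(\Delta_\lambda f,u')~.
\end{equation}
Hence $\omega_\lambda([f],[f'])=\sigma_{t_0}(\Delta_\lambda f,\Delta_\lambda f')$.

By Corollary \ref{cor:green} and Theorem \ref{theo:cauchy}, the map which sends $[f]$ to the Cauchy data of $\Delta_\lambda f$ is a bijection onto the real space $H^\infty\oplus H^\infty$. It carries $\omega_\lambda$ to the nondegenerate form $(u_0,\pi_0')-(\pi_0,u_0')$. This symplectic space does not depend on $\lambda$, $g$ or $\rho$.
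\end{proof}

States of the undeformed theory can thus be pulled back to states of the deformed one, with GNS-representations on Hilbert spaces over $\mathbb C$.

\subsection{Support properties}
The theory is nonlocal along the $W$-orbits, but it has finite propagation speed across them. The proof uses the classical device of exponential weights.

\begin{propo}\label{propo:speed}
Let $(g,\rho)$ be $\star$-Lorentzian at $\lambda$. For each compact interval $I'\ni t_0$ there is a $v>0$ with the following property. Let $\Omega\subseteq\Sigma$ be closed and $W$-invariant. Suppose that $u_0$, $\pi_0$ and all $f(t)$, $t\in I'$, are supported in $\Omega$. Then the solution of Theorem \ref{theo:cauchy} satisfies
\[
\supp u(t)\subseteq\{x:\mathrm{dist}_h(x,\Omega)\leq v|t-t_0|\}\qquad\text{for all }t\in I'~.
\]
\end{propo}
\begin{proof}
By (R3), $\dot u(t_0)=A^{-1}(\pi_0+B^\ast\nabla u_0)$ is supported in $\Omega$. We treat $t\geq t_0$; the other case is symmetric. For $\beta,\ell>0$ put
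\[
\delta(x)=\min\{\mathrm{dist}_h(x,\Omega),\ell\}~,\qquad\zeta=e^{\beta(\delta-v(t-t_0))}~,\qquad(\cdot,\cdot)_\zeta=(\cdot,\zeta\,\cdot)~.
\]
The weight $\zeta$ is bounded, $W$-invariant and Lipschitz, with $|\nabla\zeta|\leq\beta\zeta$. By (R3), the coefficients of \eqref{eqn:wave} and their time derivatives commute with $\zeta^{1/2}$. They thus have the same norms, lower bounds and adjoints for $(\cdot,\cdot)_\zeta$ as for $(\cdot,\cdot)$.

Let $e=(\dot u,A\dot u)_\zeta+(\nabla u,C\nabla u)_\zeta+(u,u)_\zeta$. We insert
\[
A\ddot u=-f-\nabla^\ast j_u+B^\ast\nabla\dot u-\dot A\dot u+\dot B^\ast\nabla u-m^2Du
\]
into $\dot e$ and integrate the term $\nabla^\ast j_u$ by parts. The terms containing $\nabla\dot u$ cancel, leaving
\[
\dot e=-\beta v\,e-2(\dot u\,\nabla\zeta,j_u)-2(\dot u,f)_\zeta+O(e)~.
\]
The second term is at most $\beta v_0e$ in absolute value. Both $v_0$ and the constant in $O(e)$ are independent of $\beta$, $\ell$, $v$ and $\Omega$. Take $v=v_0$. Since $\zeta\leq1$ on $\Omega$, Gronwall's inequality bounds $e(t)$ independently of $\beta$. Letting $\beta\to\infty$ shows that $u(t)$ vanishes where $\delta>v(t-t_0)$. Finally let $\ell\to\infty$.
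\end{proof}

\begin{cor}\label{cor:compact}
Assume that the $W$-orbits in $\Sigma$ are bounded, as for a torus action. Then Theorem \ref{theo:main} also holds with $\EE_0$ replaced by $C_0^\infty(\MM,\bbR)$. In this case the deformed algebra is $\ast$-isomorphic to the standard Weyl algebra of the Klein--Gordon field on $(\MM,g_0)$.
\end{cor}
\begin{proof}
Since $W$ acts isometrically and $h$ is complete, each compact subset of $\Sigma$ lies in a compact $W$-invariant one. Let $\EE^c$ consist of the $u\in\EE$ whose support meets $I'\times\Sigma$ compactly for each compact $I'$. By (R3), $P_\lambda$ and $u\mapsto\pi_u$ preserve $\EE^c$. By Proposition \ref{propo:speed}, existence and uniqueness in Theorem \ref{theo:cauchy} hold with $\EE^c$ and $C_0^\infty(\Sigma)$ in place of $\EE$ and $H^\infty$. The proofs of Corollary \ref{cor:green} and Theorem \ref{theo:main} now apply without change.
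\end{proof}

\subsection{Relation to the formal theory}

\begin{theo}\label{theo:taylor}
Assume that the $X_\alpha$ are bounded, together with all their covariant derivatives. Let $(g_\lambda,\rho_\lambda)$, $\lambda\in[0,\lambda_1]$, be smooth in $\lambda$ for the seminorms of Definition \ref{defi:admissible}. Suppose that it is $\star$-Lorentzian at $\lambda$, with lower bounds independent of $\lambda$. Then the solution of Theorem \ref{theo:cauchy} for fixed $(f,u_0,\pi_0)$ is a smooth function of $\lambda\in[0,\lambda_1]$ with values in $\EE$. For real $f\in C_0^\infty(\MM)$ and every $N$,
\[
\Delta_{\lambda\pm}f=\sum_{j<N}\lambda^j\Delta_{(j)\pm}f+O(\lambda^N)\qquad\text{in }\EE~.
\]
Here $\sum\lambda^j\Delta_{(j)\pm}$ are the formal Green's operators of Theorem \ref{theo:formal}, for the action \eqref{eqn:action} in which $g_\star$ and $\vol_\star$ are the Taylor series of $g_\lambda$ and $\rho_\lambda\mu$.
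\end{theo}
\begin{proof}
Call a family $T_\lambda$ of continuous linear maps between Fr\'echet spaces {\it strongly smooth} if $\lambda\mapsto T_\lambda u$ is smooth for each $u$. By the Banach--Steinhaus theorem, all its derivatives are equicontinuous, and products of such families are strongly smooth. Suppose that the $T_\lambda$ have equicontinuous inverses. Then the identity $T_{\lambda'}^{-1}-T_\lambda^{-1}=-T_{\lambda'}^{-1}(T_{\lambda'}-T_\lambda)T_\lambda^{-1}$ shows that $T_\lambda^{-1}$ is strongly continuous, and next that it has the strong derivative $-T_\lambda^{-1}(\partial_\lambda T_\lambda)T_\lambda^{-1}$. By induction it is strongly smooth.

For a fixed admissible tensor field $\phi$, differentiation of \eqref{eqn:slice} gives
\begin{equation}\label{eqn:dlambda}
\partial_\lambda L(\phi)=\frac i2\,\Theta^{\alpha\beta}L(X_\alpha\phi)\,X_\beta~.
\end{equation}
For $R(\phi)$ the sign is reversed. The time derivatives on the right hand side cancel because $Z\phi=0$, so it has order one. The integrated form of \eqref{eqn:dlambda} extends from band-limited vectors to $H^\infty$ by density. Iterating, and using the bounds of Lemma \ref{lem:regular}, we see that $L$ and $R$ of $g_\lambda$ and $\rho_\lambda$ are strongly smooth on $C^\infty(I,H^\infty)$. Their Taylor series are the formal $\star$-multiplications.

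The inverses $G^{-1}$ are equicontinuous by Lemma \ref{lem:inverse}. So $P_\lambda$ is strongly smooth, and by \eqref{eqn:action2} its Taylor series is $P_\star$. The maps $u\mapsto(P_\lambda u,u(t_0),\pi_u(t_0))$ are strongly smooth as well, and their inverses are equicontinuous by Theorem \ref{theo:cauchy}. This proves the first claim.

The Taylor series of $\Delta_{\lambda+}f$ solves $P_\star u=f$. Its coefficients vanish before a fixed Cauchy surface, so they have past compact support. By \eqref{eqn:neumann} it equals $\Delta_{\star+}f$. The advanced case is the same.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Examples of $\star$-Lorentzian spacetimes}
Call an admissible pair $(g,\rho)$ {\it uniformly Lorentzian} if $n$, $\gamma$ and $\rho$ are pointwise bounded below by a positive constant on each invariant slab. Pointwise positivity of $f$ does not imply positivity of $L(f)$. Kaschek, Neumaier and Waldmann \cite{KNW} showed that convolution with a Gaussian relates the positivity notions of an algebra and of its Rieffel deformation. We use their idea, and prove the statement that we need. Let $\mathcal N$ be the centered Gaussian probability measure on $\bbR^d$ with Fourier transform $\exp(-|k|^2/4-|\Theta k|^2/16)$, and put
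\[
\Av_\lambda f=\int U_{\sqrt\lambda\,y}f~d\mathcal N(y)~.
\]
This is a heat semigroup, generated by a quadratic polynomial in the $X_\alpha$. It preserves admissibility, reality and symmetry. For admissible $f$ it is smooth in $\lambda\geq0$, and $\Av_\lambda f=f+O(\lambda)$ in all seminorms of Definition \ref{defi:admissible}.

\begin{propo}\label{propo:positive}
Let $(g,\rho)$ be uniformly Lorentzian.
\begin{itemize}
\item[(1)] For every $\lambda\geq0$, the pair $(\Av_\lambda g,\Av_\lambda\rho)$ is $\star$-Lorentzian at $\lambda$.
\item[(2)] Suppose that the upper and lower bounds on $(g,\rho)$ are uniform on $\MM$. Then $(g,\rho)$ itself is $\star$-Lorentzian at all sufficiently small $\lambda$.
\item[(3)] Suppose that a subspace $\mathfrak k\subseteq\bbR^d$ with $\Theta\mathfrak k^\perp\subseteq\mathfrak k$ leaves $g$ and $\rho$ invariant. Then $(g,\rho)$ itself is $\star$-Lorentzian at every $\lambda$.
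\end{itemize}
In each case the lower bounds can be chosen independently of $\lambda$.
\end{propo}
The hypothesis of (3) is the invariant form of the condition under which \cite[Section 3.4]{S} obtains exact solutions of the noncommutative Einstein equations.

\begin{proof}
Let $f$ be one of $n,\gamma,\rho$, with $f\geq\kappa>0$ on the invariant slab under consideration.

{\it Proof of (1):} Let $\lambda>0$ and
\[
w(r)=(\lambda/\pi)^{d/4}e^{-\lambda|r|^2/2}=\int w^\vee(a)\,e^{ia\cdot r}\,da~,\qquad\text{so that}\quad\int w(r)^2\,dr=1~.
\]
We claim that, on band-limited vectors,
\begin{equation}\label{eqn:antiwick}
L(\Av_\lambda f)=\int w(\hat p-q)\,(U_{-\theta q}f)\,w(\hat p-q)~dq~.
\end{equation}
Write the first factor as $\int w^\vee(a)e^{-ia\cdot q}U_a\,da$ and move $U_a$ to the right. This shows that the integrand is $\Op(F_q)$, with
\[
F_q(p)=\int w^\vee(a)\,e^{ia\cdot(p-q)}\,w(p-q)\,U_{a-\theta q}f~da~.
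\]
The integral of $F_q$ over $q$ converges with all $p$-derivatives, locally uniformly in $p$. It may thus be interchanged with \eqref{eqn:op}. Substituting $r=p-q$, it equals
\[
U_{-\theta p}\iint w^\vee(a)\,e^{ia\cdot r}\,w(r)\,U_{a+\theta r}f~da\,dr~.
\]
The double integral averages $f$ with a finite measure on $\bbR^d$. Since $k\cdot\theta k=0$, the Fourier transform of this measure is
\[
\int w(r+k)\,w(r)\,e^{ik\cdot\theta r}\,dr=e^{-\lambda|k|^2/4-|\theta k|^2/(4\lambda)}=e^{-\lambda|k|^2/4-\lambda|\Theta k|^2/16}~.
\]
So the double integral is $\Av_\lambda f$, which proves \eqref{eqn:antiwick}. It follows that
\[
L(\Av_\lambda f)\geq\kappa\int w(\hat p-q)^2\,dq=\kappa~.
\]

{\it Proof of (2):} By Theorem \ref{theo:warp} (1), $\Vert L(f)-L(\Av_\lambda f)\Vert=O(\lambda)$, uniformly in time. Hence $L(f)\geq\kappa/2$ for small $\lambda$.

{\it Proof of (3):} The pointwise square root $f_1=(f-\kappa/2)^{1/2}$ is $\mathfrak k$-invariant and has bounded $X$-derivatives of all orders on the slab. The symbol $F(p)=U_{-\theta p}f_1$ depends only on the projection of $p$ to $\mathfrak k$. By Remark \ref{rem:reduce}, we may take the integrals in \eqref{eqn:op} over $\mathfrak k$. The operators $U_b$, $b\in\mathfrak k$, commute with all $F(p)$, so the convolution theorem gives $\Op(F)^2=\Op(F^2)$. Thus $L(f)-\kappa/2=L(f_1)^2\geq0$, since $L(f_1)$ is selfadjoint.
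\end{proof}

For torus actions on spatially compact spacetimes, all the analytic assumptions are automatic.

\begin{cor}\label{cor:toric}
Let $(\MM,g)$ be globally hyperbolic with compact Cauchy surfaces. Let a torus act smoothly on $\MM$, preserving a Cauchy temporal function and a timelike vector field, but not necessarily $g$. Then, for every $\Theta$ and every $\lambda\geq0$, the deformed Klein--Gordon operator of $g_\star=\Av_\lambda g$ and $\vol_\star=\Av_\lambda\vol_g$ has unique retarded and advanced Green's operators on $C_0^\infty(\MM)$, in the sense of Corollary \ref{cor:green}. They depend smoothly on $\lambda$, and their Taylor series are the formal Green's operators. The deformed Weyl algebra is $\ast$-isomorphic to the Weyl algebra of the Klein--Gordon field on $(\MM,g)$.

On each relatively compact time interval, the same holds for $g_\star=g$ and $\vol_\star=\vol_g$ if $\lambda$ is sufficiently small.
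\end{cor}
\begin{proof}
Let $t$ be the invariant temporal function, and normalize the invariant vector field $Y$ by $Yt=1$. Its flow identifies $\MM$ with $I\times\Sigma$. Then $Y=\partial_t$, and the action has the form \eqref{eqn:groupaction} with $c=0$, for any invariant metric $h$. Such an $h$ exists by averaging. By compactness, $(g,\rho)$ with $\rho\mu=\vol_g$ is uniformly Lorentzian, the $X_\alpha$ have bounded derivatives, and $\EE_0=C_0^\infty(\MM,\bbR)$. Now apply Proposition \ref{propo:positive}, Corollary \ref{cor:green} and Theorems \ref{theo:main} and \ref{theo:taylor}.
\end{proof}

\begin{ex}
Theorem \ref{theo:main} also applies to the spatial Moyal--Weyl twist on $I\times\bbR^3$. By Proposition \ref{propo:positive} (1), one may start from any uniformly Lorentzian pair and take any $\lambda$.

Time may be noncommutative as well. Let $g=-dt^2+a(t)^2d\mathbf x^2$ on $\bbR^4$ and $\rho=a^3$, where $\inf a>0$ and $a$ is bounded with all derivatives. Take the Moyal--Weyl twist with an arbitrary $4\times4$-matrix $\Theta$, or the time-angle twist $X_1=\partial_\phi$, $X_2=\partial_t$. In both cases $Z$ is a Killing vector field, and Proposition \ref{propo:positive} (3) holds with $\mathfrak k=W$. So Theorem \ref{theo:main} applies for every $\lambda$, with the uncorrected metric.
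\end{ex}

\subsection{Limits of the formal series and of the hypotheses}
In the following examples $\Sigma$ is a flat torus with $2\pi$-periodic coordinates, $\rho=1$, $d=2$, $\Theta^{12}=1$ and $X_2=\partial_x$. The components of $g$ and $g^{-1}$ are trigonometric polynomials in $x$. Let $\tau_r$ be the pull-back along the flow of $X_1$. Then
\[
L(e^{ikx})=e^{ikx}\,\tau_{\lambda k/2}~,\qquad R(e^{ikx})=e^{ikx}\,\tau_{-\lambda k/2}~.
\]
So $L$ is multiplicative on functions of $x$, and $Q=\frac12\bigl(L(g^{-1})+R(g^{-1})\bigr)$. The operator $P_\lambda$ involves only finitely many shifts, and it is defined on all smooth functions even when our hypotheses fail.

\begin{ex}[The formal series does not sum to the exact Green's operators]\label{ex:nonlocal}
On $\bbR\times T^3$ take
\[
g=-(dt-\varepsilon\sin x\,dy)^2+dx^2+dy^2+dz^2~,\qquad0<\varepsilon<1~,
\]
so that $g^{-1}=-\partial_t^2+\partial_x^2+(\partial_y+\varepsilon\sin x\,\partial_t)^2+\partial_z^2$. Let $X_1=\partial_z$. Proposition \ref{propo:positive} (3) applies, and
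\begin{equation}\label{eqn:exA}
A=1-\frac{\varepsilon^2}2+\frac{\varepsilon^2}4\cos(2x)\,(\tau_\lambda+\tau_{-\lambda})~.
\end{equation}
Let $0<\lambda<\pi$. Choose a ball $O\subset T^3$ such that $O$ and its translates by $\pm\lambda$ in the $z$-direction are pairwise disjoint. Let $u'$ be the solution of $P_\lambda u'=0$ with data $(0,\pi_0)$ at $t=0$, where $0\neq\pi_0\in C_0^\infty(O)$. By \eqref{eqn:pairing}, $(f,u')_\MM=((\Delta_\lambda f)(0),\pi_0)$ for all test functions $f$.

Suppose that $\Delta_{\lambda\pm}$ satisfied \eqref{eqn:causal}. Then $u'$ would be supported in the causal future and past of $\{0\}\times\supp\pi_0$. So $u_1=\dot u'(0)$ would be supported in $O$. But then $Au_1=\pi_0$ forces $\cos(2x)\tau_\lambda u_1=0$, hence $u_1=0$ and $\pi_0=0$, a contradiction.

All terms of the formal series do satisfy \eqref{eqn:causal}. Thus, for each $\lambda\in(0,\pi)$ there is a test function $f$ for which one of the series $\Delta_{\star\pm}f$ fails to converge to $\Delta_{\lambda\pm}f$, even in the sense of distributions.
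\end{ex}

\begin{ex}[The condition $Zg=0$ cannot be omitted]\label{ex:time}
Keep the metric of Example \ref{ex:nonlocal}, with $\varepsilon$ as small as we like, but take $X_1=\partial_t$. Then $Z=-\partial_x$ does not annihilate $g$. All boundedness conditions hold, and the positivity conditions hold on $L^2(\MM)$ by the proof of Proposition \ref{propo:positive} (3). On functions of $t$ and $x$ we have $P_\lambda u=-A\ddot u+\partial_x^2u-m^2u$, where $\tau$ in \eqref{eqn:exA} is now the time translation.

Let $\lambda>0$ be arbitrary. Let $f(t,x)$ be a test function supported in $0<t<\lambda$ which does not vanish identically at $x=\pi/4$. Suppose that $P_\lambda u=f$ has a smooth solution which vanishes at early times. Averaging over $y$ and $z$, we may assume $u=u(t,x)$. If $u=0$ for $t\leq t_1$, where $t_1\leq0$, the equation gives $\cos(2x)\,\ddot u(t+\lambda,x)=0$ for $t\leq t_1$. Hence $u=0$ for $t\leq t_1+\lambda$. By induction, $u=0$ for $t\leq\lambda$. For $0<t<\lambda$ the equation now reads
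\[
f(t,x)=-\frac{\varepsilon^2}4\cos(2x)\,\ddot u(t+\lambda,x)~,
\]
which fails at $x=\pi/4$. So there is no retarded Green's operator for any $\lambda>0$.
\end{ex}

\begin{ex}[Positivity cannot be omitted, even for commutative time]\label{ex:shift}
On $\bbR\times T^2$ take $X_1=\partial_z$ and
\[
g=-dt^2+dx^2+(dz-2\sin x\,dt)^2~,\qquad g^{-1}=-(\partial_t+2\sin x\,\partial_z)^2+\partial_x^2+\partial_z^2~.
\]
This metric is admissible and globally hyperbolic, $t$ is an invariant Cauchy temporal function, and $L(\gamma)=1$. However, $n=1-4\sin^2x$ is not positive.

Let $\lambda=\pi/N$ with $N$ a positive integer, and let $l>m$ run through the odd multiples of $N$. On functions proportional to $e^{\pm ilz}$, the operator $\frac12(L+R)$ replaces $\sin x$ by $0$ and $\sin^2x$ by $\cos^2x$. So $P_\lambda$ acts there as
\[
-\partial_t^2+T_l~,\qquad T_l=\partial_x^2+l^2(4\cos^2x-1)-m^2~.
\]
Testing with a constant shows that the largest eigenvalue $\xi_l^2$ of $T_l$ satisfies $l^2-m^2\leq\xi_l^2\leq3l^2$. Let $v_l$ be a real normalized eigenfunction. By the eigenvalue equation, each Sobolev norm of $v_l$ grows at most polynomially in $l$. Hence
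\[
f=\eta(t)\sum_le^{-\sqrt l}\,v_l(x)\cos(lz)
\]
is a test function for any nonzero $\eta\in C_0^\infty((-1,0))$ with $\eta\geq0$. Suppose that $P_\lambda u=f$ has a smooth solution which vanishes at early times. The coefficient of $v_l(x)\cos(lz)$ in $u(1)$ would be
\[
-e^{-\sqrt l}\int\eta(t)\,\frac{\sinh(\xi_l(1-t))}{\xi_l}\,dt~.
\]
This is unbounded as $l\to\infty$, which is impossible. So there are arbitrarily small $\lambda$ without a retarded Green's operator. In particular, the invariant timelike vector field in Corollary \ref{cor:toric} cannot be dispensed with.
\end{ex}

Theorem \ref{theo:formal} applies to Examples \ref{ex:time} and \ref{ex:shift}. The existence of the formal theory therefore does not imply that Green's operators exist for small positive $\lambda$.

\section{Open problems}\label{sec:open}

\subsection*{Other twists at finite $\lambda$}
Theorem \ref{theo:main} requires an abelian twist of the form \eqref{eqn:groupaction} and an admissible metric. The de Sitter and Schwarzschild models of \cite[Section 8.1]{S}, the homothetic models of \cite[Section 8.2]{S} and compactly supported twists are covered by Theorem \ref{theo:formal} only. For $Zg\neq0$, Example \ref{ex:time} shows that a general theory would need a weaker notion of retardation.

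\subsection*{States}
We make no claim about the short distance behavior of the states pulled back by Theorem \ref{theo:main}. Since the commutator function is nonlocal along the $W$-orbits, a substitute for the microlocal spectrum condition has to be found before interactions can be studied.

\begin{thebibliography}{99}

\bibitem{ADMW} P.~Aschieri, M.~Dimitrijevi\'c, F.~Meyer and J.~Wess, {\it Noncommutative geometry and gravity}, Class. Quantum Grav. {\bf 23} (2006) 1883.

\bibitem{B} C.~B\"ar, {\it Green-hyperbolic operators on globally hyperbolic spacetimes}, Commun. Math. Phys. {\bf 333} (2015) 1585, arXiv:1310.0738.

\bibitem{BGP} C.~B\"ar, N.~Ginoux and F.~Pf\"affle, {\it Wave equations on Lorentzian manifolds and quantization}, European Mathematical Society, 2007.

\bibitem{BV} M.~Borris and R.~Verch, {\it Dirac field on Moyal--Minkowski spacetime and non-commutative potential scattering}, Commun. Math. Phys. {\bf 293} (2010) 399.

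\bibitem{BLS} D.~Buchholz, G.~Lechner and S.~J.~Summers, {\it Warped convolutions, Rieffel deformations and the construction of quantum field theories}, Commun. Math. Phys. {\bf 304} (2011) 95, arXiv:1005.2656.

\bibitem{DD} C.~Dappiaggi and N.~Drago, {\it Constructing Hadamard states via an extended M{\o}ller operator}, arXiv:1506.09122.

\bibitem{DLM} C.~Dappiaggi, G.~Lechner and E.~Morfa-Morales, {\it Deformations of quantum field theories on spacetimes with Killing vector fields}, arXiv:1006.3548.

\bibitem{DJ} B.~Durhuus and T.~Jonsson, {\it Noncommutative waves have infinite propagation speed}, arXiv:hep-th/0408190.

\bibitem{F} C.~J.~Fewster, {\it Modified Green-hyperbolic operators}, SIGMA {\bf 19} (2023) 057, arXiv:2303.02993.

\bibitem{FMS} F.~Finster, S.~Murro and G.~Schmid, {\it The Cauchy problem for symmetric hyperbolic systems with nonlocal potentials}, arXiv:2507.05004.

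\bibitem{FNW} S.~A.~Fulling, F.~J.~Narcowich and R.~M.~Wald, {\it Singularity structure of the two-point function in quantum field theory in curved spacetime, II}, Ann. Phys. {\bf 136} (1981) 243.

\bibitem{KNW} D.~Kaschek, N.~Neumaier and S.~Waldmann, {\it Complete positivity of Rieffel's deformation quantization by actions of $\bbR^d$}, J. Noncommut. Geom. {\bf 3} (2009) 361.

\bibitem{LV} G.~Lechner and R.~Verch, {\it Linear hyperbolic PDEs with non-commutative time}, arXiv:1307.1780.

\bibitem{LM} J.-L.~Lions and E.~Magenes, {\it Non-homogeneous boundary value problems and applications I}, Springer, 1972.

\bibitem{OS} T.~Ohl and A.~Schenkel, {\it Algebraic approach to quantum field theory on a class of noncommutative curved spacetimes}, arXiv:0912.2252.

\bibitem{R} M.~A.~Rieffel, {\it Deformation quantization for actions of $\bbR^d$}, Mem. Amer. Math. Soc. {\bf 106} (1993), no.~506.

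\bibitem{S} A.~Schenkel, {\it Noncommutative gravity and quantum field theory on noncommutative curved spacetimes}, PhD thesis, W\"urzburg, 2011, arXiv:1210.1115.

\bibitem{S1} A.~Schenkel, {\it Quantum field theory on curved noncommutative spacetimes}, arXiv:1101.3492.

\bibitem{S2} A.~Schenkel, {\it QFT on homothetic Killing twist deformed curved spacetimes}, arXiv:1009.1090.

\bibitem{Sh} M.~A.~Shubin, {\it Spectral theory of elliptic operators on non-compact manifolds}, Ast\'erisque {\bf 207} (1992) 35.

\end{thebibliography}

\end{document}
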